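# A short proof of the nearly-m log n bound for SDD systems, without low-stretch spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koutis, Miller and Peng showed that a symmetric diagonally dominant linear system can be solved to accuracy ε in expected time $O(m\log n\,(\log\log n)^2\log(1/\varepsilon))$. Their proof rests on a nearly optimal low-stretch spanning tree and a fast algorithm for constructing it. We give a short proof of the same bound in which breadth-first ball growing replaces that tree. The only result quoted beyond textbook facts is the lower tail of the matrix Chernoff inequality. The solver allows arbitrary weights and certifies its answer, so its output is always correct.

## 1. Introduction

A symmetric matrix $A$ is *diagonally dominant* (SDD) if $A_{ii}\ge\sum_{j\ne i}|A_{ij}|$ for all $i$. Write $\|x\|_A=\sqrt{x^TAx}$, and write $A^+$ for the pseudoinverse. As in [KMP11], arithmetic is exact and has unit cost. We assume that $A$ has no zero row.

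**Theorem 1.** There is a randomized algorithm that takes an $n\times n$ SDD matrix $A$ with $m$ nonzero entries, a vector $b$, and $0<\varepsilon\le 1/2$, and returns $x$ with
$$\|x-A^+b\|_A\le\varepsilon\,\|A^+b\|_A .$$
The output always satisfies this inequality. The expected running time is
$$O\big(m\log n\,(\log\log n)^2\log(1/\varepsilon)\big).$$

This is the main theorem of [KMP11], with the same power of $\log\log n$. For a strict inequality when $A^+b\ne0$, use $\varepsilon/2$.

### Previous work

Spielman and Teng [ST14] gave the first nearly-linear time solver. Koutis, Miller and Peng reduced the time to about $m\log^2n$ [KMP10] and then to the bound above. Their proof imports the low-stretch tree of Abraham, Bartal and Neiman [ABN08], which builds on the star decompositions of [EEST08]. It speeds up that construction with a special priority queue. It also imports the sampling theorem of [KMP10] and the analysis of recursive preconditioning in [ST14].

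The later proofs that I know of, for this bound or a better one, also need a substantial graph construction.

- Abraham and Neiman [AN12] supply a better tree by petal decomposition.
- Cohen, Miller, Pachocki, Peng and Xu [CMPPX14] use Steiner trees, built by combining bottom-up and top-down decompositions. This gives time $O(m\log n)$ at constant accuracy. Together with preconditioning in expectation [CKPPR14], it gives about $m\sqrt{\log n}$.
- Jambulapati and Sidford [JS21] reach $m(\log\log n)^{O(1)}\log(1/\varepsilon)$, the best bound I know. They use path sparsifiers built from expander decompositions.

The solvers known for their simplicity do not reach Theorem 1. Cycle toggling takes about $m\log^2n$ time [KOSZ13], or $m\log^{3/2}n$ with acceleration [LS13], and still uses a low-stretch tree. Approximate Gaussian elimination [KS16] uses no tree and takes about $m\log^3n$. The recent simple tree construction of [DHP+26] has stretch $O(\log^5n)$, which is too large for this purpose.

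### What is new

The contribution is the proof, not the running time. It makes three simplifications.

1. **No low-stretch tree, spanning or Steiner, is needed.** We use a subgraph, the *backbone*, with $m/\mathrm{polylog}\,n$ more edges than a tree. It is a union of breadth-first search trees, and one cost per edge handles all weight scales (Lemma 2). There are no cones, petals, expanders or weighted shortest-path computations.
2. **The chain needs little analysis.** Sampling only deletes or lightens edges, so one spectral inequality is automatic. Elimination touches only the backbone, so it does not change the stretch of any other edge.
3. **Certification comes with the solver.** Chebyshev polynomials of odd degree make our approximate inverse an upper bound on the true inverse for every outcome of the sampling. One residual test then proves that the answer is correct.

Most of the ingredients have precedents. The scheme of sampling, eliminating and applying Chebyshev iteration is from [ST14, KMP10]. Taking one large step followed by constant steps is the idea of [KMP11]. Growing and contracting balls scale by scale is from [AKPW95]. Blelloch et al. [BGK+11] observed that a very sparse subgraph can replace the tree. Contracting only the outer layers of a ball comes from the decomposition in [JS21], and fractional powers of stretch come from [CMPPX14, CKPPR14]. Everything we need from these ideas is proved below.

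### Outline

A step with parameter $\eta$ makes $O(\sqrt\eta)$ recursive calls and divides a measure of size by about $\eta^{3/5}$. Since $3/5>1/2$, a step with a large constant $\eta$ saves a factor of 2. One initial step, with $O(\log n(\log\log n)^2)$ calls, brings the measure down to $O(m)$. After $O(\log\log n)$ constant steps, the savings pay for starting again with a new backbone. A backbone therefore has to last only until the graph has shrunk by a polylogarithmic factor, which is why it need not be a tree.

## 2. Notation and the one quoted result

Logarithms are to base 2. For symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite.

Unless stated otherwise, a *graph* $G$ is a connected loopless multigraph with positive weights $w_e$ and a distinguished *ground* vertex. It has $|G|$ edges. Let $L_G=\sum_eL_e$ be its Laplacian with the ground row and column deleted. Thus $x^TL_ex=w_e(x_u-x_v)^2$ for $e=uv$, where $x$ is zero at the ground. The matrix $L_G$ is positive definite.

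The *length* of $e$ is $\ell_e=1/w_e$. For a connected spanning subgraph $B$ on the vertex set $V$, define the *stretch* of $e=uv$ and the *excess* of $B$ by
$$\operatorname{str}_B(e)=\operatorname{dist}_B(u,v)/\ell_e,\qquad \operatorname{ex}(B)=|B|-(|V|-1).$$
The Cauchy–Schwarz inequality along a shortest $u$–$v$ path in $B$ gives
$$L_e\preceq \operatorname{str}_B(e)\,L_B. \tag{1}$$

**Matrix Chernoff inequality** [Tro12]. Let $X_i$ be finitely many independent random positive semidefinite $p\times p$ matrices. Suppose that $Y=\sum_i\mathbb E X_i$ is positive definite and that always $X_i\preceq Y/\lambda$. Then $\sum_iX_i\succeq Y/2$ except with probability at most $p\,e^{-\lambda/8}$.

This follows from Theorem 1.1 of [Tro12] with $\delta=1/2$, applied to $Y^{-1/2}X_iY^{-1/2}$.

## 3. The backbone

**Lemma 2.** Let $G$ have $m\ge1$ edges, and let $k\ge2$ be a power of 2. In deterministic time $O(m\log 2m)$ we can find a connected spanning subgraph $B$ and costs $c_e\in\{1,k^3,k^6,\dots\}$ such that
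$$\sum_e c_e\le 2m,\qquad \operatorname{str}_B(e)\le 9k^8\log(2m)\,c_e^{5/3}\ \text{ for all }e,\qquad \operatorname{ex}(B)\le 2m\cdot2^{-k^2/16}.$$

*Proof.* Put $\beta=1/(2k^3)$ and $h=k^5/8$. We grow edge sets $F\subseteq B$, both initially empty. The components of $(V,F)$ are called *clusters*. Initially every cost is 1, no edge is *retired*, and the *scale* is $\Delta=\min_e\ell_e$. Write $c(S)$ for the total cost of an edge set $S$.

The algorithm works in rounds. An edge is *active* in a round if it is unretired and has length at most $\Delta$. Let $Q$ be the multigraph formed by the active edges after each cluster is contracted to a node, with loops kept. While $Q$ has an edge, do the following.

1. Choose an endpoint $v$ of an edge of $Q$. Let $V_i$ be the set of nodes within $i$ hops of $v$, and let $E_i$ be the set of edges of $Q$ with an endpoint in $V_i$. Find the least $r\ge1$ such that $c(E_r)\le(1+\beta)\,c(E_{r-1})$.
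2. Take a breadth-first search tree of $V_r$ rooted at $v$. Add all its edges to $B$. Add to $F$ only those whose deeper endpoint has depth greater than $r-h$.
3. Retire the edges of $E_{r-1}$. *Postpone* the edges of $E_r\setminus E_{r-1}$ to the next round, multiplying their costs by $k^3$. Delete $V_r$ and $E_r$ from $Q$.

After the round, stop if all edges are retired. Otherwise replace $\Delta$ by the larger of $k^5\Delta$ and the least length of an unretired edge.

*Costs and time.* Step 3 raises the total cost by at most $k^3\beta\,c(E_{r-1})=c(E_{r-1})/2$. This is half the cost that it retires, and retired costs never change. Hence the total cost $\Sigma$ always satisfies $\Sigma\le m+\Sigma/2$, that is, $\Sigma\le2m$.

Every round has an active edge, and every active edge is retired or postponed. An edge postponed $a$ times has cost $k^{3a}\ge a+1$. So the numbers of active edges in all rounds sum to at most $2m$, and the algorithm stops. Each search scans only edges that it then deletes from $Q$. With one initial sort by length, and union–find for the clusters, the total time is $O(m\log2m)$.

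*Clusters.* We claim that at the start of each round, $F$ is a forest whose components have diameter at most $\Delta$. This holds initially. The edges added to $F$ in a round form node-disjoint trees in $Q$ of height at most $h$, so $F$ remains a forest. A path in a new cluster uses at most $2h$ new edges and passes through at most $2h+1$ old clusters. Its length is at most $(4h+1)\Delta\le k^5\Delta$, which proves the claim.

*Stretch.* By the minimality of $r$, and since $1+\beta\ge2^\beta$,
$$c(E_{r-1})\ge 2^{\beta j}\,c(E_{r-1-j})\qquad(0\le j\le r-1). \tag{2}$$
Taking $j=r-1$ gives $r\le1+2k^3\log 2m$.

An edge $e$ retired in step 3 has both ends in $V_r$. They are joined in $B$ through at most $2r$ search-tree edges and $2r+1$ clusters. Their distance in $B$ is therefore at most
$$(4r+1)\Delta\le 9k^3\log(2m)\,\Delta .$$
In particular, the final $B$ is connected and spanning.

When $e$ first becomes active, the rule for the scale gives $\Delta\le k^5\ell_e$. Each time $e$ is postponed, $c_e$ is multiplied by $k^3$ and $\Delta$ by exactly $k^5$. So $\Delta\le k^5c_e^{5/3}\ell_e$ when $e$ is retired. The stretch bound follows.

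*Excess.* Since $F$ is a forest, $\operatorname{ex}(B)\le|B\setminus F|$. A search tree contributes to $B\setminus F$ only if $r>h$, and then only edges of $E_{r-1-h}$. Costs are at least 1, so by (2) there are at most $2^{-\beta h}c(E_{r-1})$ such edges. The retired sets $E_{r-1}$ of the different searches are disjoint and have total cost at most $2m$. Finally, $\beta h=k^2/16$. ∎

## 4. One step of the solver

Fix a number $N$, at least a suitable absolute constant, and put $\lambda=\lceil24\ln N\rceil$. All graphs in Sections 4 and 5 have at most $N$ edges. None of our operations increases the number of edges.

A *labelled graph* is a graph $G$ together with a connected spanning subgraph $B$, its *backbone*, and labels
$$t_e\ge\max\{1,\ \lambda\operatorname{str}_B(e)\}\qquad(e\notin B).$$
Its *potential* is
$$\Phi(G)=\sum_{e\notin B}t_e^{3/5}.$$
The number of edges outside $B$ is at most $\Phi(G)$.

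**Lemma 3 (thinning).** Given a labelled graph $G$ and $\eta\ge1$, we can compute in expected time $O(|G|)$ a labelled graph $H$, with the same vertices and backbone, such that
$$\Phi(H)\le2\eta^{-3/5}\,\Phi(G)\qquad\text{and}\qquad L_H\preceq L_G .$$
With probability at least $1-2N^{-2}$ the thinning *succeeds*, meaning that also $L_H\succeq L_G/(2\eta)$.

*Proof.* Keep $B$. Independently for each $e\notin B$, put $u_e=\min\{t_e,\eta\}$ and keep $e$ with probability $u_e/\eta$. If $e$ is kept, divide both its weight and its label by $u_e$. This divides its stretch by $u_e$, so the new label is valid. Since $u_e\ge1$, we have $L_H\preceq L_G$.

The expected contribution of $e$ to $\Phi(H)$ is $(t_e/\eta)^{3/5}$ if $t_e\ge\eta$. Otherwise it is $t_e/\eta\le(t_e/\eta)^{3/5}$. By Markov's inequality, the stated bound on $\Phi(H)$ holds with probability at least $1/2$. Repeat the sampling until it does.

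For a single trial, let
$$Y=\mathbb E L_H=L_B+\eta^{-1}\sum_{e\notin B}L_e\ \succeq\ L_G/\eta .$$
Only edges with $t_e<\eta$ are random. By (1), each of them contributes at most $L_e/t_e\preceq L_B/\lambda\preceq Y/\lambda$. The nonrandom part of $L_H$ is at most $Y$, and we split it into $\lambda$ equal summands. By the matrix Chernoff inequality, $L_H\succeq Y/2$ except with probability at most $Ne^{-\lambda/8}\le N^{-2}$. Conditioning on the bound for $\Phi(H)$ at most doubles this probability. ∎

**Lemma 4 (elimination).** Given a labelled graph $H$ with backbone $B$, we can compute in time $O(|H|)$ a labelled graph $G'$ with backbone $B'$ such that
$$\Phi(G')=\Phi(H),\qquad \operatorname{ex}(B')\le\operatorname{ex}(B),\qquad |G'|\le5\Phi(H)+3\operatorname{ex}(B).$$
We also obtain a factorization
$$L_H^{-1}=P\begin{pmatrix}D&0\\0&L_{G'}^{-1}\end{pmatrix}P^T,$$
where $D$ is positive diagonal, and $P$ and $P^T$ can be applied in time $O(|H|)$.

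*Proof.* Call the ground and the endpoints of the $s$ edges outside $B$ *terminals*. While some nonterminal $v$ has at most two incident edges, remove it as follows.

If $v$ has one edge $vu$, of weight $a$, delete that edge. Its term in $x^TL_Hx$ is $ay_v^2$, where $y_v=x_v-x_u$.

If $v$ has two edges $vu$ and $vu'$, of weights $a$ and $a'$, replace them by a backbone edge $uu'$ of length $1/a+1/a'$. Omit the new edge if $u=u'$. The corresponding identity is
$$a(x_v-x_u)^2+a'(x_v-x_{u'})^2=(a+a')\,y_v^2+\frac{aa'}{a+a'}(x_u-x_{u'})^2,\qquad y_v=x_v-\frac{ax_u+a'x_{u'}}{a+a'}.$$

Each removal takes constant time, preserves backbone distances between the remaining vertices, and does not increase the excess. So the labels stay valid. Let $G'$ be the final graph.

Let $P$ be the invertible map that recovers $x$, by back substitution, from the numbers $y_v$ and the remaining coordinates. It is a product of $O(|H|)$ elementary matrices. The identities above say that $P^TL_HP$ is block diagonal, with a positive diagonal block and the block $L_{G'}$. Inverting gives the factorization.

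It remains to count edges. Suppose that $B'$ has $n'$ vertices and excess $\gamma$, and that there are $q\le2s+1$ terminals. If $n'=1$, then $G'$ has no edges. Otherwise terminals have degree at least 1 in $B'$, and nonterminals have degree at least 3. Therefore
$$2(n'-1+\gamma)\ge3(n'-q)+q .$$
This gives $n'\le4s+2\gamma$, and so $|G'|=n'-1+\gamma+s\le5s+3\gamma$. ∎

**Lemma 5 (one-sided Chebyshev iteration).** Let $L$ be positive definite, let $M\succeq L^{-1}$, and let $\kappa\ge4$. There is a symmetric matrix $U$ with these properties.

- $U\succeq L^{-1}$.
- If $M\preceq\kappa L^{-1}$, then $U\preceq2L^{-1}$.
- $U$ can be applied using at most $2\sqrt\kappa$ products with each of $M$ and $L$, and $O(\sqrt\kappa)$ vector operations.

*Proof.* Let $\nu\le2\sqrt\kappa$ be the least odd integer that is at least $\sqrt\kappa$. The Chebyshev polynomial $T_\nu$ satisfies $|T_\nu|\le1$ on $[-1,1]$, and $T_\nu(1+\delta)\ge1+\nu^2\delta$ for $\delta\ge0$. It is an odd function, so $T_\nu\le1$ on all of $(-\infty,1]$. Define
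$$\theta=T_\nu\Big(\frac{\kappa+1}{\kappa-1}\Big)\ge3,\qquad f(z)=\frac1{\theta-1}\left(\theta-T_\nu\Big(\frac{\kappa+1-2z}{\kappa-1}\Big)\right).$$
Then $f\ge1$ on $[1,\infty)$, and $f\le(\theta+1)/(\theta-1)\le2$ on $[1,\kappa]$.

Since $f(0)=0$, the function $g(z)=f(z)/z$ is a polynomial of degree $\nu-1$. Its coefficients can be computed once, in time $O(\kappa)$. Put $U=g(ML)M$ and apply it by Horner's rule. With $S=L^{1/2}ML^{1/2}$ we have $L^{1/2}UL^{1/2}=f(S)$. The eigenvalues of $S$ are at least 1, and they are at most $\kappa$ if $M\preceq\kappa L^{-1}$. Both inequalities follow. ∎

### Combining the three lemmas

Call $U$ an *upper inverse* for $G$ if $U\succeq L_G^{-1}$. Call it *tight* if also $U\preceq2L_G^{-1}$.

An *$\eta$-step* takes a labelled graph $G$, thins it to $H$ with parameter $\eta$, and eliminates to get $G'$. Given an upper inverse $U'$ for $G'$, put
$$M=P\begin{pmatrix}D&0\\0&U'\end{pmatrix}P^T .$$
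Then always $M\succeq L_H^{-1}\succeq L_G^{-1}$. If $U'$ is tight and the thinning succeeded, then also $M\preceq2L_H^{-1}\preceq4\eta L_G^{-1}$.

Lemma 5 with $\kappa=4\eta$ now gives an upper inverse $U$ for $G$. It is tight whenever $U'$ is tight and the thinning succeeded. Let $W(G)$ and $W(G')$ be the times needed to apply $U$ and $U'$. For an absolute constant $C$,
$$W(G)\le4\sqrt\eta\,\big(C|G|+W(G')\big). \tag{3}$$
A graph with no edges consists of the ground alone. For it we use the empty matrix, which is tight, and $W=0$.

## 5. The recursion

**Proposition 6.** For a graph $G$ with at most $N$ edges, we can construct an upper inverse in expected time $O(N\log N)$. It can always be applied in time $O(N\log N(\log\log N)^2)$, and it is tight with probability at least $1/2$.

*Proof.* We make no attempt to optimize constants.

*Parameters.* Put $\eta=2^{40}$ and $R=2^{23}$, so that
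$$2\eta^{-3/5}=1/R,\qquad 4\sqrt\eta=R/2 .$$
For an integer $d\ge1$, let $k$ be the least power of 2 with $k^2\ge16(23d+1)$. Let $\eta_0$ be the least power of 32 that is at least $9\lambda k^8\log 2N$, and put $\nu_0=4\sqrt{\eta_0}$. Then $\nu_0=O(d^2\log N)$. We can therefore fix $d=O(\log\log N)$ such that
$$2^d\ge46\,\nu_0,\qquad \nu_0=O\big(\log N(\log\log N)^2\big). \tag{4}$$

*Construction.* Given a graph $G$ with $m\ge1$ edges, do the following, stopping as soon as no edges remain.

1. Compute $B$ and the costs $c_e$ by Lemma 2. Label each $e\notin B$ with $t_e=\eta_0\,c_e^{5/3}$.
2. Take one $\eta_0$-step, obtaining $G_0$.
3. Take $d$ successive $\eta$-steps, obtaining $G_1,\dots,G_d$.
4. Forget the backbone and labels of $G_d$, and recurse on the graph $G_d$.

Working back through these steps as in Section 4 gives an upper inverse for $G$. All labels are powers of 32, so the potentials are integers and the sampling needs only fair coins.

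*Sizes.* By Lemma 2, the initial labels are valid, $\Phi(G)\le2m\,\eta_0^{3/5}$, and $\operatorname{ex}(B)\le mR^{-d}$. Lemmas 3 and 4 then give, for $0\le i\le d$,
$$\Phi(G_i)\le4mR^{-i},\qquad |G_i|\le20mR^{-i}+3mR^{-d}\le23mR^{-i}. \tag{5}$$
These bounds hold whether or not the thinnings succeed. In particular $|G_d|<m$.

*Time to apply.* We show by induction on $m$ that $W(G)\le48CR\,\nu_0m$. By (3) and (5),
$$\begin{aligned}
W(G)&\le\nu_0\Big(Cm+\sum_{i=0}^{d-1}(R/2)^{i+1}\cdot 23CmR^{-i}+(R/2)^d\,W(G_d)\Big)\\
&\le\nu_0\Big(24CRm+(R/2)^d\,W(G_d)\Big).
\end{aligned}$$
The induction hypothesis, together with (5) and (4), gives
$$(R/2)^d\,W(G_d)\le48CR\,\nu_0\cdot23m\,2^{-d}\le24CRm .$$
This completes the induction, and (4) gives the claimed time.

*Time to construct, and tightness.* One pass through items 1–3 takes expected time $O(m\log2m)$, by Lemmas 2–4 and (5). It performs at most $d+1$ thinnings and divides the number of edges by at least $R^d/23\ge2^{d+1}$. So the whole construction takes expected time $O(N\log N)$ and performs $O(\log N)$ thinnings.

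Conditioned on the past, each thinning fails with probability at most $2N^{-2}$. All of them succeed with probability $1-O(N^{-2}\log N)\ge1/2$, and in that case the upper inverse is tight. ∎

## 6. Proof of Theorem 1

### Grounded Laplacians

Let $L=L_G$ for a graph $G$ with at least one edge, and let $x^*=L^{-1}b$. Take $N=|G|$, increased to an absolute constant if necessary.

Build $U$ by Proposition 6. Starting from $x=0$, perform $\lceil\log(2/\varepsilon)\rceil$ iterations of
$$x\leftarrow x+\tfrac12U(b-Lx).$$
Put $\rho=b-Lx$, and return $x$ if
$$\rho^TU\rho\le\varepsilon^2\,(2b^Tx-x^TLx). \tag{6}$$
Otherwise start again with a new $U$.

Since always $U\succeq L^{-1}$, the left side of (6) is at least $\|x-x^*\|_L^2$. The right side equals $\varepsilon^2(\|x^*\|_L^2-\|x-x^*\|_L^2)$. So every returned vector satisfies $\|x-x^*\|_L\le\varepsilon\|x^*\|_L$.

Suppose that $U$ is tight. Then $I-\frac12L^{1/2}UL^{1/2}$ has its eigenvalues in $[0,\frac12]$, so each iteration at least halves $\|x-x^*\|_L$. At the end, $\|x-x^*\|_L\le\frac\varepsilon2\|x^*\|_L$. The left side of (6) is then at most $\frac12\varepsilon^2\|x^*\|_L^2$, and the right side is at least $\frac34\varepsilon^2\|x^*\|_L^2$. So the test passes.

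The attempts are independent, and each passes with probability at least $1/2$. The expected total time is therefore $O(N\log N(\log\log N)^2\log(1/\varepsilon))$.

### Arbitrary Laplacians

Let $\hat L$ be the full Laplacian of a possibly disconnected weighted graph, and let $\hat b$ be any vector. On each component, subtract from $\hat b$ its mean there. This does not change $\hat L^+\hat b$.

Ground one vertex of each component and solve there as above, giving isolated vertices the value 0. The exact grounded solution differs from $\hat L^+\hat b$ by a constant on each component, and $\|\cdot\|_{\hat L}$ ignores such differences. Squared norms add over components, so we obtain $y$ with
$$\|y-\hat L^+\hat b\|_{\hat L}\le\varepsilon\|\hat L^+\hat b\|_{\hat L}.$$

### SDD matrices

We use Gremban's reduction [Gre96]. Take two vertices $i^+,i^-$ for each index $i$, and add the following edges.

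- For $i<j$ with $A_{ij}<0$, add $i^+j^+$ and $i^-j^-$, each of weight $|A_{ij}|$.
- For $i<j$ with $A_{ij}>0$, add $i^+j^-$ and $i^-j^+$, each of weight $A_{ij}$.
- Add $i^+i^-$ with weight $\frac12\big(A_{ii}-\sum_{j\ne i}|A_{ij}|\big)$ whenever this is positive.

There are at most $m\le n^2$ edges. Let $\hat L$ be the full Laplacian, and define $Jx=(x,-x)$. Comparing rows shows that $\hat LJ=JA$. Hence $\|Jx\|_{\hat L}=\sqrt2\,\|x\|_A$. Also $J$ maps eigenvectors of $A$ to eigenvectors of $\hat L$ with the same eigenvalue, so $\hat L^+J=JA^+$.

Compute $y=(y^+,y^-)$ as above for $\hat b=Jb$, and return $x=(y^+-y^-)/2$.

To bound the error, let $z=y-JA^+b$, and let $\sigma$ swap the two halves of a vector. Then $J(x-A^+b)=(z-\sigma z)/2$. The swap is an automorphism of the weighted graph, so $\|\sigma z\|_{\hat L}=\|z\|_{\hat L}$. Therefore
$$\sqrt2\,\|x-A^+b\|_A\le\|z\|_{\hat L}\le\varepsilon\|JA^+b\|_{\hat L}=\sqrt2\,\varepsilon\|A^+b\|_A .$$
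Summing the expected running times over the components gives $O(m\log n(\log\log n)^2\log(1/\varepsilon))$. This proves Theorem 1. ∎
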